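\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\mR{\mathbb R}\def\mE{\mathbb E}\def\mP{\mathbb P}\def\mQ{\mathbb Q}\def\mL{\mathbb L}
\def\cH{\mathcal H}\def\cE{\mathcal E}\def\cW{\mathcal W}\def\cV{\mathcal V}
\def\sF{\mathscr F}\def\sI{\mathscr I}\def\fa{\mathfrak a}
\def\dif{\mathrm d}\def\e{\mathrm e}\def\eps{\varepsilon}
\def\bX{\mathbf X}\def\bx{\mathbf x}\def\by{\mathbf y}\def\bp{{\boldsymbol p}}
\def\one{\mathbf 1}\def\wt{\widetilde}
\def\nor{|\mspace{-3mu}|\mspace{-3mu}|}
\allowdisplaybreaks

\begin{document}

\title[Sharp strong propagation of chaos]{Sharp strong propagation of chaos for McKean--Vlasov SDEs with subcritical, critical and square integrable interactions}
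\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the trajectories of mean-field particle systems with singular interactions converge at the optimal rate $N^{-1/2}$. The noise is multiplicative and the drift depends nonlinearly on the interaction. For the mixed $L^\bp$-kernels of Hao, R\"ockner and Zhang, the estimate holds in every moment and for arbitrary initial data, on which it depends in a Lipschitz way. While the limit density is bounded, the rate persists for critical kernels. It also holds for all square integrable kernels, up to a stopping time that equals the final time with probability tending to one. Examples show that neither square integrability nor the stopping time can be dropped. If the drift is a bounded function of the interaction, no stopping is needed and every integrable kernel is allowed. In this case moderately interacting systems converge at a polynomial rate in the whole regime $N\eps^d\to\infty$.
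\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $T>0$ and Borel functions $\phi:[0,T]\times\mR^d\times\mR^d\to\mR^n$, $F:[0,T]\times\mR^d\times\mR^n\to\mR^d$ and $\sigma:[0,T]\times\mR^d\to\mR^d\otimes\mR^d$. In the notation of \cite{HRZ}, put
$$
b(t,x,\mu):=F\big(t,x,(\phi_t\circledast\mu)(x)\big),\qquad(\phi_t\circledast\mu)(x):=\int\phi_t(x,y)\mu(\dif y),
$$
and $\eta_\bx:=\frac1N\sum_j\delta_{x^j}$ for $\bx\in(\mR^d)^N$. Let $W^1,W^2,\dots$ be independent Brownian motions on a stochastic basis $(\Omega,\sF,\mP,(\sF_t))$. We compare the particle system $\bX^N=(X^{N,1},\dots,X^{N,N})$,
\begin{equation}\label{PS}
\dif X^{N,i}_t=b(t,X^{N,i}_t,\eta_{\bX^N_t})\dif t+\sigma(t,X^{N,i}_t)\dif W^i_t,
\end{equation}
with the solutions of the distribution-dependent SDE (DDSDE) driven by the same noises,
\begin{equation}\label{MV}
\dif X^i_t=b(t,X^i_t,\mu_t)\dif t+\sigma(t,X^i_t)\dif W^i_t,\qquad\mu_t={\rm Law}(X^i_t).
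\end{equation}
All initial values are $\sF_0$-measurable. Each $X^i_0$ has law $\mu_0$, and $\mu^N_0$ is the law of $\bX^N_0$. We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$, and $\|Z\|_{m,T}:=\|\sup_{t\le T}|Z_t|\|_m$.

For Lipschitz coefficients and common i.i.d.\ initial values, McKean's estimate \cite{Mc,Sz} reads
\begin{equation}\label{McK}
\|X^{N,i}-X^i\|_{2,T}\le CN^{-1/2}.
\end{equation}
This paper asks how singular $\phi$ can be for \eqref{McK} to remain true, and how the error depends on the initial data.

\subsection{Propagation of chaos for singular kernels}
We first review the closest results.

\medskip
{\bf Convergence of trajectories:} Hao, R\"ockner and Zhang \cite[Theorem 1.1]{HRZ} treat kernels in subcritical mixed $L^q_tL^\bp_x$-spaces. They prove that $\mE\sup_t|X^{N,1}_t-X^1_t|^{2\gamma}\to0$ for $\gamma<1$, without a rate. They obtain the rate $N^{-\gamma}$ when the kernel is bounded and the initial relative entropy is bounded. Galeati, L\^e and Mayorcas \cite{GLM} prove \eqref{McK} in all moments for additive fractional noise and i.i.d.\ data; in the Brownian case their kernels are H\"older continuous. Cazacu, Richard and Toma\v sevi\'c \cite{CRT} consider small convolution kernels $K\in L^p$, $p>d\vee2$, with a confining force, and need only Wasserstein control of the data. Their bound is uniform in time. It is of order $N^{-1/(d+2)}$ at best and contains the error made in mollifying $K$.

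\medskip
{\bf Convergence of laws:} The entropy method of Jabin and Wang \cite{JW} and the hierarchy of Lacker \cite{La} give rates for marginal laws; see \cite{Han} for divergence-free $L^p$-kernels on the torus and \cite{Hu} for bounded kernels with Wasserstein initial data. Hao, Zhang and Zhao \cite{HZZ} bound the path-space entropy in terms of the initial entropy when $F$ is affine in $r$, the noise is additive and $|K|^2$ is in Kato's class. This covers $K\in L^p$ with $p>d\vee 2$. Square integrable kernels have been studied by duality and hierarchy methods in \cite{BDJ,DJ,KJ}. These works concern time marginals and correlation functions, for drifts that are linear in the measure.

\medskip
{\bf Moderate interactions:} For the systems introduced by Oelschl\"ager \cite{Oe}, with a nonlinear $F$, \cite[Theorem 1.3]{HRZ} gives a logarithmic strong rate. Belomestny and Morozova \cite{BM} obtain polynomial entropy rates for a clipped histogram scheme under Gaussian bounds on the limit density.

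\subsection{Main results}
The localized mixed norms and the index set $\sI^o$ are recalled in Subsection \ref{S21}. We fix $(q,\bp)\in\sI^o$ and an order of integration, and write $\nor\cdot\nor$ for the norm of $\wt\mL^\bp$.

\begin{enumerate}[\bf(H$^\sigma$)]
\item For some $\kappa_0\ge1$, $\gamma_0\in(0,1]$ and all $t,x,x',\xi$,
$$\kappa_0^{-1}|\xi|\le|\sigma(t,x)\xi|\le\kappa_0|\xi|,\qquad\|\sigma(t,x)-\sigma(t,x')\|_{HS}\le\kappa_0|x-x'|^{\gamma_0}.$$
Moreover, $\|\nabla\sigma\|_{L^{q_0}([0,T];\wt\mL^{\bp_0})}\le\kappa_0$ for some $(q_0,\bp_0)\in\sI^o$ and some order of integration.
\end{enumerate}
\begin{enumerate}[\bf(H$^F$)]
\item For some $\kappa_1\ge1$ and some $h$ with $\|h\|_{L^q([0,T];\wt\mL^\bp)}\le\kappa_1$,
$$|F(t,x,0)|\le h(t,x),\qquad|F(t,x,r)-F(t,x,r')|\le\kappa_1|r-r'|.$$
\end{enumerate}
\begin{enumerate}[\bf(H$^\phi$)]
\item $\phi_t(x,x)=0$ and $\int_0^T\sup_y\big(\nor\phi_t(\cdot,y)\nor+\nor\phi_t(y,\cdot)\nor\big)^q\dif t\le\kappa_1^q$.
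\end{enumerate}
These are exactly the hypotheses of \cite[Theorem 1.1]{HRZ}. By that theorem, \eqref{PS} and \eqref{MV} then have unique strong solutions for all initial values. Let $\cH$ denote relative entropy, and set
$$
\cH_N:=\cH(\mu^N_0|\mu_0^{\otimes N}),\qquad\cW(\nu,\nu'):=\inf\big\{\mE(|\xi-\xi'|\wedge1):\xi\sim\nu,\ \xi'\sim\nu'\big\}.
$$
We write $\Theta$ for $T$, $d$, $n$ and the constants and exponents in the hypotheses in force.

\begin{theorem}[Subcritical kernels]\label{T1}
Assume {\bf(H$^\sigma$)}, {\bf(H$^F$)} and {\bf(H$^\phi$)}. For each $m\ge2$ there is $C=C(m,\Theta)$ such that, for all $i\le N$ and all initial values,
\begin{equation}\label{E1}
\|X^{N,i}-X^i\|_{m,T}\le C\big(\|X^{N,i}_0-X^i_0\|_m+N^{-1/2}+D_N\big).
\end{equation}
Here $D_N$ may be any one of the following:
\begin{enumerate}[(a)]
\item $\|\cW(\eta_{\bX^N_0},\mu_0)\|_m$, with no further assumption;
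\item $\|\cW(\eta_{\bX^N_0},\eta_{\bX_0})\|_m$, if the components of $\bX_0:=(X^1_0,\dots,X^N_0)$ are independent;
\item $(\cH_N/N)^{1/2}$, if $m=2$.
\end{enumerate}
\end{theorem}

\begin{remark}
No symmetry, density or moment condition is imposed on the data. Case (a) quantifies part (i) of \cite[Theorem 1.1]{HRZ}. Case (c) extends the rate in part (ii) to singular kernels. Both allow $\gamma=1$. In case (b) we have $D_N\le\max_j\|X^{N,j}_0-X^j_0\|_m$, so \eqref{E1} takes the same form as for Lipschitz coefficients. Case (c) is close to what one gets by combining \cite{HZZ} with \cite[Section 6]{HRZ}. Cases (a) and (b) need further ideas, because the initial entropy may be infinite and $m$ is arbitrary.
\end{remark}

For more singular kernels we replace {\bf(H$^\phi$)} by a condition on the limit.
\begin{enumerate}[\bf(H$^\mu$)]
\item DDSDE \eqref{MV} has a solution on $[0,T]$ such that $\|L\|_{L^q(0,T)}\le\kappa_2<\infty$, where
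$$L(t):=1+\sup_x\int\big(|\phi_t(x,y)|+|\phi_t(y,x)|\big)\mu_t(\dif y).$$
\end{enumerate}
Suppose that $|\phi_t(x,y)|\le k_t(x-y)$ with $k\in L^q([0,T];L^1+L^\infty)$. Then {\bf(H$^\mu$)} holds as long as $\mu_t$ has a uniformly bounded density. If $\mu_0$ has a bounded density, this is the case for small $T$, and for every $T$ under \eqref{SAT} below (Lemma \ref{Lex}). The drift error of the $i$-th particle is denoted by
$$B^i_t:=b(t,X^{N,i}_t,\eta_{\bX^N_t})-b(t,X^{N,i}_t,\mu_t).$$

\begin{theorem}[Critical kernels]\label{T2}
Assume {\bf(H$^\sigma$)}, {\bf(H$^F$)}, {\bf(H$^\mu$)} and $\phi_t(x,x)=0$. Let $X^{N,i}_0=X^i_0$ be i.i.d.\ with a bounded density. There is $\delta=\delta(\Theta)>0$ with the following property. Suppose that, for some nonnegative $c\in L^1(0,T)$ and $V\in L^1([0,T]\times\mR^d)$, and for all $u\in H^1(\mR^d)$,
\begin{equation}\label{FB}
|\phi_t(x,y)|^2\le c(t)+V_t(x-y),\qquad\int V_tu^2\le\delta\|\nabla u\|_{L^2}^2+c(t)\|u\|_{L^2}^2.
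\end{equation}
Then \eqref{PS} has a weak solution with $\sum_i\int_0^T|B^i_t|^2\dif t<\infty$ a.s., and it is unique in law in this class. For every such solution and every $m\ge2$,
$$\|X^{N,i}-X^i\|_{m,T}\le CN^{-1/2},$$
with $C$ independent of $N$ and $i$.
\end{theorem}

The form bound \eqref{FB} holds for every $\delta>0$ on the Ladyzhenskaya--Prodi--Serrin line. That is, it holds when $|\phi_t(x,y)|\le k_t(x-y)$ with $k\in L^{q_1}_tL^{p_1}_x$, $\frac d{p_1}+\frac2{q_1}=1$, $p_1>d$ and $2\le p_1<\infty$. To see this, take $V_t=k_t^2\one_{\{k_t>\|k_t\|_{L^{p_1}}\}}$ and use the Gagliardo--Nirenberg inequality. By Sobolev's inequality, \eqref{FB} also holds for time-independent $k\in L^d$, $d\ge3$.

Beyond the critical line the particle system may break down. Put
$$\Gamma_t:=\sum_{i=1}^N\int_0^t\big((|B^i_s|-\kappa_1)^+\big)^2\dif s.$$
A \emph{stopped solution} is a pair $(\bX^N,\tau_N)$, on some stochastic basis, with the following properties: $\tau_N\le T$ is a stopping time, $\bX^N$ solves \eqref{PS} on $[0,\tau_N]$, and $\Gamma_{\tau_N}\le1$, with equality on $\{\tau_N<T\}$. Any solution on $[0,T]$ with $\Gamma_T<\infty$ a.s.\ gives a stopped solution.

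\begin{theorem}[Square integrable kernels]\label{T3}
Assume {\bf(H$^\sigma$)}, {\bf(H$^F$)}, {\bf(H$^\mu$)}, $\phi_t(x,x)=0$, $\sup_N\cH_N<\infty$ and
$$\cV:=\int_0^T\!\!\iint|\phi_t(x,y)|^2\mu_t(\dif x)\mu_t(\dif y)\dif t<\infty.$$
Then stopped solutions exist. Any sequence of them satisfies $\mP(\tau_N<T)\to0$ and, with $C=C(\Theta)$,
$$
\frac1N\sum_{i=1}^N\mE\sup_{t\le\tau_N}|X^{N,i}_t-X^i_t|^2\le C\bigg(\frac1N\sum_{i=1}^N\mE|X^{N,i}_0-X^i_0|^2+\frac{1+\cH_N+\cV}N\bigg).
$$
\end{theorem}

Neither stopping nor square integrability is needed for convergence if $F$ saturates, in the sense that
\begin{equation}\label{SAT}
|F(t,x,r)-F(t,x,r')|\le\kappa_1(|r-r'|\wedge1).
\end{equation}
After enlarging $\kappa_1$, this holds for every bounded $F$ satisfying {\bf(H$^F$)}.

\begin{theorem}[Integrable kernels]\label{T4}
Assume {\bf(H$^\sigma$)}, {\bf(H$^F$)}, {\bf(H$^\mu$)} and \eqref{SAT}. Then \eqref{PS} has a unique strong solution and, with $C=C(\Theta)$,
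$$
\frac1N\sum_{i=1}^N\|X^{N,i}-X^i\|_{2,T}^2\le C\bigg(\frac1N\sum_{i=1}^N\mE|X^{N,i}_0-X^i_0|^2+\frac{1+\cH_N}N+\cE_N\bigg),
$$
where
$$
\cE_N:=\int_0^T\bigg[\iint\Big(\frac{|\phi_t|^2}N\wedge|\phi_t|\Big)\dif\mu_t\dif\mu_t+\sup_x\frac{|\phi_t(x,x)|^2}{N^2}\bigg]\dif t.
$$
If $\mu^N_0$ is symmetric, the bound holds for each $i$, without the two averages.
\end{theorem}

If $\phi$ vanishes on the diagonal, then $\cE_N\le\cV/N$, and $\cE_N\to0$ by dominated convergence even when $\cV=\infty$.

\medskip\noindent{\bf Example 1.} Let $d\ge3$, $\phi_t(x,x)=0$ and $|\phi_t(x,y)|\le\kappa|x-y|^{-a}$. Theorem \ref{T1} applies for $a<1$. Suppose now that the limit has a bounded density. Theorem \ref{T2} applies for $a=1$ and small $\kappa$, by Hardy's inequality. Theorem \ref{T3} applies for $a<d/2$ and every $\kappa$. Theorem \ref{T4} applies for all $a<d$, with
$$
\cE_N\lesssim N^{-1}\ \ (a<\tfrac d2),\qquad\cE_N\lesssim N^{-1}\log N\ \ (a=\tfrac d2),\qquad\cE_N\lesssim N^{1-d/a}\ \ (a>\tfrac d2).
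$$

The constant in Theorem \ref{T4} depends on the kernel only through $\kappa_2$, which is an $L^1$-type quantity. This makes it suitable for moderate interactions.

\begin{corollary}[Moderate interactions]\label{C5}
Assume {\bf(H$^\sigma$)}. Let $n=1$, let $F$ be bounded and Lipschitz in $r$, and let $\phi_t(x,y)=\eps^{-d}\varphi((x-y)/\eps)$, where $\varphi$ is a bounded probability density supported in the unit ball. Let $\mu^N_0$ be symmetric and let $\mu_0$ have a bounded density. Let $X$ solve
$$\dif X_t=F(t,X_t,\rho_t(X_t))\dif t+\sigma(t,X_t)\dif W^1_t,\qquad X_0\sim\mu_0,$$
where $\rho_t$ is the density of $X_t$. For $\beta\in(0,\gamma_0)$ and $\gamma\in(0,1)$ there is $C$ such that, for all $\eps\in(0,1)$ and $N\ge\eps^{-d}$,
$$
\mE\sup_{t\le T}|X^{N,1}_t-X_t|^{2\gamma}\le C\Big(\mE|X^{N,1}_0-X_0|^2+\frac{\cH_N}N+\frac1{N\eps^d}+\eps^{2\beta}\Big)^\gamma.
$$
\end{corollary}

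For common i.i.d.\ data, the choice $\eps=N^{-1/(d+2\beta)}$ gives the rate $N^{-2\beta\gamma/(d+2\beta)}$. The corresponding rate in \cite[Theorem 1.3]{HRZ} is logarithmic.

\begin{remark}
Section \ref{S7} shows three things. The rate $N^{-1/2}$ cannot be improved, even for bounded kernels. It fails for a kernel that lies in $L^p_{\rm loc}$ for every $p<2$. The stopping time in Theorem \ref{T3} cannot be removed. We do not claim that the rate in Theorem \ref{T4} is optimal when $\cV=\infty$. For unbounded $F$ we prove nothing about kernels outside $L^2_{\rm loc}$, such as the Biot--Savart kernel treated in \cite{JW} through its special structure.
\end{remark}

\subsection{Structure of the paper}
Section \ref{S2} recalls the tools of \cite{HRZ} and derives a stability estimate that loses no moments. Section \ref{S3} deals with the limit equation; its dependence on the initial law is measured in the dual norm used by Huang, Ren and Wang \cite{HRW}.

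Section \ref{S4} contains two exponential estimates. The first bounds a R\'enyi divergence on the whole of $[0,T]$. It uses the idea from \cite{HZZ} of viewing the interaction field as a conditionally independent sum in $L^2(\dif t)$. The second is a version of the exponential law of large numbers of \cite{JW} for truncated errors and merely integrable kernels. We prove it by decoupling \cite{PG} and a concentration inequality from \cite{BLM}. In the histogram setting, the benefit of truncation was observed in \cite{BM}.

Section \ref{S5} proves Theorems \ref{T1} and \ref{T2}. The main point in Theorem \ref{T1} is to compare the particles with the DDSDE started from \emph{their own initial empirical measure}, which costs $N^{-1/2}$ uniformly in the configuration. Section \ref{S6} proves the remaining results, and Section \ref{S7} gives the examples.

We write $A\lesssim B$ if $A\le CB$ for a constant that does not depend on $N$. Results of \cite{HRZ} are numbered as in the arXiv version.

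\section{Preliminaries}\label{S2}

\subsection{Mixed $L^\bp$-spaces and linear SDEs}\label{S21}
For $\bp\in(1,\infty)^d$ and an ordering of the coordinates, the norm of $\mL^\bp$ is obtained by taking the one-dimensional $L^{p_k}$-norms successively in that order. Fix a smooth cutoff $\chi$ equal to $1$ on the unit ball. The localized space $\wt\mL^\bp$ has the norm $\nor f\nor:=\sup_z\|\chi(\cdot-z)f\|_{\mL^\bp}$. With $|\frac1\bp|:=\sum_k\frac1{p_k}$, put
$$\sI^o:=\big\{(q,\bp)\in(2,\infty)^{1+d}:|\tfrac1\bp|+\tfrac2q<1\big\}.$$
From now on $\alpha:=|\frac1\bp|$, and $g_t$ is the density of $N(0,tI)$. By the proof of \cite[Lemma 4.6]{HRZ}, for fixed $\Lambda>0$, $t\le T$ and $j=1,2$,
\begin{equation}\label{GA}
\|g_{\Lambda t}*|f|^j\|_\infty\lesssim t^{-j\alpha/2}\nor f\nor^j.
\end{equation}

We call a drift $\bar b$ \emph{$K$-admissible} if $\|\bar b\|_{L^q([0,T];\wt\mL^\bp)}\le K$. Consider
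\begin{align}
\dif Y_t&=\bar b(t,Y_t)\dif t+\sigma(t,Y_t)\dif W_t,\label{LIN}\\
\dif Y'_t&=\big(\bar b(t,Y'_t)+\beta_t\big)\dif t+\sigma(t,Y'_t)\dif W_t,\label{PER}
\end{align}
where $\beta$ is progressively measurable and $\int_0^T|\beta_t|\dif t<\infty$ a.s. We quote the following from \cite{HRZ}.

\begin{lemma}\label{Lq}
Assume {\bf(H$^\sigma$)} and let $\bar b$ be $K$-admissible. The constants below depend only on $\Theta$ and $K$.
\begin{enumerate}[(i)]
\item From any initial time and value, \eqref{LIN} has a unique strong solution. It is a Markov process whose transition density is at most $C_0g_{\Lambda(t-s)}(x-y)$.
\item There are $\lambda>0$ and $u:[0,T]\times\mR^d\to\mR^d$ with $|u|,|\nabla u|\le\frac12$ such that, for $\Phi(t,x):=x+u(t,x)$ and $\tilde\sigma:=(\nabla\Phi)\sigma$, every solution of \eqref{PER} satisfies
$$\dif\Phi(t,Y'_t)=\big(\lambda u(t,Y'_t)+\nabla\Phi(t,Y'_t)\beta_t\big)\dif t+\tilde\sigma(t,Y'_t)\dif W_t.$$
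\item There are $\theta>0$ and a function $\fa\ge1$ such that
$$\|\tilde\sigma(t,x)-\tilde\sigma(t,y)\|_{HS}^2\le C\big(\fa(t,x)+\fa(t,y)\big)|x-y|^2.$$
Every solution $Y$ of \eqref{LIN}, with any $K$-admissible drift, satisfies
$$\mE\Big[\int_s^t\fa(r,Y_r)\dif r\,\Big|\,\sF_s\Big]\le C(t-s)^\theta.$$
\end{enumerate}
\end{lemma}

Part (i) is Theorems 3.5 and 3.7 of \cite{HRZ}. Part (ii) is Theorem 2.9 and Lemma 3.3 there. In (iii), $\fa$ is $1$ plus the squares of the local maximal functions of $|\nabla\sigma|$ and $|\nabla^2u|$; see Lemma 2.2, the proof of Corollary 3.6 and Section 6 there. By (i), a process given up to a stopping time can be continued after that time as a solution of \eqref{LIN}.

We also use Khasminskii's lemma. If $f\ge0$ is progressively measurable and $\mE[\int_s^{t_1}f_r\dif r|\sF_s]\le v$ for all $s\in[t_0,t_1]$, then
\begin{equation}\label{KH}
\mE\Big[\Big(\int_{t_0}^{t_1}f_r\dif r\Big)^k\Big|\sF_{t_0}\Big]\le k!\,v^k,\qquad k\in\mathbb N.
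\end{equation}

\subsection{A stability estimate}
\begin{lemma}\label{Lst}
Assume {\bf(H$^\sigma$)} and let $\bar b$ be $K$-admissible. Let $Y,Y'$ solve \eqref{LIN} and \eqref{PER} with the same $W$, and let $m\ge2$. Then, with $C=C(m,K,\Theta)$,
\begin{equation}\label{ST2}
\|Y'-Y\|_{m,T}\le C\|Y'_0-Y_0\|_m+C\Big\|\Big(\int_0^T|\beta_t|^2\dif t\Big)^{1/2}\Big\|_m.
\end{equation}
If $\beta_t=(\bar b'-\bar b)(t,Y'_t)$ for a $K$-admissible $\bar b'$, then also
\begin{equation}\label{ST1}
\|Y'-Y\|_{m,T}\le C\|Y'_0-Y_0\|_m+C\Big\|\int_0^T|\beta_t|\dif t\Big\|_m.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the right-hand sides are finite. Put $\xi_t:=\Phi(t,Y'_t)-\Phi(t,Y_t)$, so that $|\xi_t|$ is comparable to $|Y'_t-Y_t|$.

{\bf(Step 1)} Let $\tau\le T$ be a stopping time and $A_t:=\int_0^{t\wedge\tau}(\fa(r,Y_r)+\fa(r,Y'_r))\dif r$. Suppose that
\begin{equation}\label{KR}
\mE[A_t-A_s|\sF_s]\le C(t-s)^\theta,\qquad s\le t.
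\end{equation}
We claim that $U_t:=\sup_{r\le t\wedge\tau}|\xi_r|^m$ satisfies
\begin{equation}\label{CL}
\mE U_T\lesssim\mE|\xi_0|^m+\mE\Big(\int_0^T|\beta_t|\dif t\Big)^m.
\end{equation}
Decreasing $\tau$ preserves \eqref{KR}, so by localization we may assume $\mE U_T<\infty$. By Lemma \ref{Lq} and It\^o's formula, on $[0,\tau]$,
$$
\dif|\xi_t|^m\le C|\xi_t|^m\dif A_t+C|\xi_t|^{m-1}|\beta_t|\dif t+\dif M_t,\qquad\dif\langle M\rangle_t\le C|\xi_t|^{2m}\dif A_t,
$$
where $M$ is a local martingale. The Burkholder--Davis--Gundy (BDG) and Young inequalities give
$$
\mE U_t\le\mE U_s+\tfrac12\mE U_t+C\mE\int_s^tU_r\dif A_r+C\mE\Big(\int_0^T|\beta_r|\dif r\Big)^m.
$$
For a partition $s=r_0<\dots<r_k=t$, summation by parts gives
$$
\sum_{j<k}U_{r_j}(A_{r_{j+1}}-A_{r_j})=U_s(A_t-A_s)+\sum_{1\le j<k}(U_{r_j}-U_{r_{j-1}})(A_t-A_{r_j}).
$$
Since $U$ is continuous, adapted and increasing, \eqref{KR} and Fatou's lemma yield $\mE\int_s^tU\dif A\le C(t-s)^\theta\mE U_t$. This term is absorbed when $t-s$ is small, and iteration proves \eqref{CL}.

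In the situation of \eqref{ST1}, Lemma \ref{Lq}(iii) gives \eqref{KR} with $\tau=T$. This proves \eqref{ST1}.

{\bf(Step 2)} For \eqref{ST2}, take $\tau:=T\wedge\inf\{t:\int_0^t|\beta_r|^2\dif r\ge1\}$. Let $Z$ be the stochastic exponential of $-\int_0^{\cdot\wedge\tau}\sigma^{-1}(r,Y'_r)\beta_r\cdot\dif W_r$. Under $\wt\mP:=Z_T\mP$, the process $Y'$ solves \eqref{LIN} up to $\tau$, and $\wt\mE[(Z_s/Z_T)^2|\sF_s]\le\e^{\kappa_0^2}$. Let $G:=\int_{s\wedge\tau}^{t\wedge\tau}\fa(r,Y'_r)\dif r$. By the Cauchy--Schwarz inequality and \eqref{KH},
$$
\mE[G|\sF_s]=\wt\mE[(Z_s/Z_T)G|\sF_s]\lesssim\wt\mE[G^2|\sF_s]^{1/2}\lesssim(t-s)^\theta.
$$
So \eqref{KR} holds, and hence so does \eqref{CL}. Since $u$, $\nabla\Phi$ and $\tilde\sigma$ are bounded, the BDG inequality gives
$$
\mE\sup_{\tau\le t\le T}|\xi_t-\xi_\tau|^m\lesssim\mP(\tau<T)+\mE\Big(\int_0^T|\beta_t|\dif t\Big)^m.
$$
Both terms on the right are at most $C\mE(\int_0^T|\beta_t|^2\dif t)^{m/2}$.
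\end{proof}

\subsection{Relative entropy}
For probability measures $\pi,\pi'$ and $f\ge0$,
\begin{equation}\label{EI}
\int f\dif\pi\le\cH(\pi|\pi')+\log\int\e^f\dif\pi'.
\end{equation}
If $Y,Y'$ solve \eqref{LIN} and \eqref{PER}, or $N$-fold products of these equations, then Girsanov's theorem gives (see \cite[Lemma 4.4]{La})
\begin{equation}\label{GE}
\cH\big({\rm Law}(Y'_{[0,t]})\big|{\rm Law}(Y_{[0,t]})\big)\le\cH\big({\rm Law}(Y'_0)\big|{\rm Law}(Y_0)\big)+\frac{\kappa_0^2}2\mE\int_0^t|\beta_s|^2\dif s.
\end{equation}

\section{Stability and existence for DDSDEs}\label{S3}

For a flow $\nu=(\nu_t)$ of probability measures, write $b^\nu_t(x):=b(t,x,\nu_t)$. Under {\bf(H$^F$)} and {\bf(H$^\mu$)}, the drift $b^\mu$ is admissible because $|b^\mu_t|\le h(t,\cdot)+\kappa_1L(t)$. Under {\bf(H$^F$)} and {\bf(H$^\phi$)}, put
$$\ell(t):=\nor h(t,\cdot)\nor+\sup_y\big(\nor\phi_t(\cdot,y)\nor+\nor\phi_t(y,\cdot)\nor\big)\in L^q(0,T).$$
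Minkowski's inequality gives $\nor b^\nu_t\nor\le\kappa_1\ell(t)$, so all the drifts $b^\nu$ are $2\kappa_1^2$-admissible.

\subsection{Dependence on the initial law}
\begin{lemma}\label{LW}
Assume {\bf(H$^\sigma$)}, {\bf(H$^F$)} and {\bf(H$^\phi$)}. If $\nu,\nu'$ are the marginal flows of two solutions of \eqref{MV}, then
$$\int_0^T\|b^\nu_t-b^{\nu'}_t\|_\infty\dif t\le C(\Theta)\,\cW(\nu_0,\nu'_0).$$
\end{lemma}

\begin{proof}
Let $P_{s,t}$ be the transition operators of $\dif Y=\sigma(t,Y)\dif W$. Their kernel solves the backward Kolmogorov equation, and its $x$-derivatives of order $j\le2$ are bounded by $C(t-s)^{-j/2}g_{\Lambda(t-s)}(x-y)$; see \cite[Theorem 1.2]{MPZ}. Put $\alpha_1:=(1+\alpha)/2$ and $q':=q/(q-1)$, so that $\alpha_1q'<1$. By \eqref{GA}, if $\nor f\nor\le1$, then
\begin{equation}\label{GR}
\|P_{s,t}f\|_\infty+\|\nabla P_{s,t}f\|_\infty\lesssim(t-s)^{-\alpha_1}.
\end{equation}
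Lemma \ref{Lq}(i) and \eqref{GA} also give $\nu_s(|f|)\lesssim s^{-\alpha/2}\nor f\nor$.

For $f\in C_b$, apply It\^o's formula to $P_{s,t}f$ on $[0,t-\eps]$ and let $\eps\to0$. This gives
$$\nu_t(f)=\nu_0(P_{0,t}f)+\int_0^t\nu_s(b^\nu_s\cdot\nabla P_{s,t}f)\dif s.$$
This is an identity between measures, and by the bounds above it extends to $f\in\wt\mL^\bp$.

Let $v(t):=\sup_{\nor f\nor\le1}|(\nu_t-\nu'_t)(f)|\lesssim t^{-\alpha/2}$. Then
\begin{equation}\label{BD}
\|b^\nu_t-b^{\nu'}_t\|_\infty\le\kappa_1\ell(t)v(t).
\end{equation}
Subtracting the identities for $\nu$ and $\nu'$, we get
\begin{align*}
(\nu_t-\nu'_t)(f)={}&(\nu_0-\nu'_0)(P_{0,t}f)+\int_0^t(\nu_s-\nu'_s)(b^\nu_s\cdot\nabla P_{s,t}f)\dif s\\
&+\int_0^t\nu'_s\big((b^\nu_s-b^{\nu'}_s)\cdot\nabla P_{s,t}f\big)\dif s.
\end{align*}
Write $\cW:=\cW(\nu_0,\nu_0')$. By \eqref{GR} and \eqref{BD},
$$v(t)\lesssim t^{-\alpha_1}\cW+\int_0^t(t-s)^{-\alpha_1}\ell(s)v(s)\dif s.$$
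By H\"older's inequality, the bounded function $w(t):=t^{\alpha_1}v(t)$ satisfies
$$w(t)\lesssim\cW+t^{1/q'-\alpha_1}\Big(\int_0^t\ell(s)^qw(s)^q\dif s\Big)^{1/q}.$$
Gronwall's lemma gives $w\lesssim\cW$. Since $\ell(t)t^{-\alpha_1}$ is integrable, \eqref{BD} completes the proof.
\end{proof}

\subsection{Solutions with bounded density}
\begin{lemma}\label{Lex}
Assume {\bf(H$^\sigma$)} and {\bf(H$^F$)}, and let $\mu_0$ have a bounded density $\rho_0$. Suppose that, for some $\ell_0\in L^q(0,T)$ and all probability densities $\rho$,
$$\sup_x\int\big(|\phi_t(x,y)|+|\phi_t(y,x)|\big)\rho(y)\dif y\le\ell_0(t)(1+\|\rho\|_\infty).$$
Then, on some interval $[0,T_0]$, DDSDE \eqref{MV} has a solution whose density is at most $C(\Theta)\|\rho_0\|_\infty$. In particular, {\bf(H$^\mu$)} holds on that interval. Under \eqref{SAT} one can take $T_0=T$, and the solution is unique.
\end{lemma}

\begin{proof}
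Choose $K\ge\kappa_1+1$ such that $h+\kappa_1$ is $K$-admissible, and let $C_0$ be the corresponding constant in Lemma \ref{Lq}(i). Let $\mathcal S$ be the set of measurable flows on $[0,T_0]$ with densities at most $C_0\|\rho_0\|_\infty$. Put $L_0:=\ell_0(1+C_0\|\rho_0\|_\infty)$.

For $\nu\in\mathcal S$ we have $|b^\nu|\le h+\kappa_1L_0$, so $b^\nu\one_{[0,T_0]}$ is $K$-admissible if $T_0$ is small. Under \eqref{SAT} we have $|b^\nu|\le h+\kappa_1$ for every flow $\nu$, so no smallness is needed and every solution lies in $\mathcal S$. In both cases the marginal flow $\Psi\nu$ of \eqref{LIN}, with drift $b^\nu$ and initial law $\mu_0$, belongs to $\mathcal S$.

For measures with densities $\rho,\rho'$, let $\mathfrak h^2:=\int(\sqrt\rho-\sqrt{\rho'})^2$. This is at most their relative entropy. For $\nu,\nu'\in\mathcal S$, the Cauchy--Schwarz inequality gives
$$|\phi_t\circledast(\nu_t-\nu'_t)(x)|^2\le4L_0(t)\int|\phi_t(x,y)|\big(\sqrt{\rho_t}-\sqrt{\rho'_t}\big)^2(y)\dif y.$$
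Integrating against $(\Psi\nu)_t(\dif x)$ and using \eqref{GE}, we obtain
$$\mathfrak h^2\big((\Psi\nu)_t,(\Psi\nu')_t\big)\le2\kappa_0^2\kappa_1^2\int_0^tL_0(s)^2\,\mathfrak h^2(\nu_s,\nu'_s)\dif s.$$
So an iterate of $\Psi$ is a contraction for the complete metric $\sup_t\mathfrak h$ on $\mathcal S$.
\end{proof}

\section{Exponential estimates}\label{S4}

\subsection{A R\'enyi bound on path space}
The first lemma is classical; compare \cite{Pi}. We include its short proof.

\begin{lemma}\label{LH}
Let $\zeta_j$ be at most $N$ independent random elements of a separable Hilbert space, with $\mE\|\zeta_j\|^{2k}\le k!\,v^k$ for all $k\ge1$. Then $S:=\sum_j(\zeta_j-\mE\zeta_j)$ satisfies
$$\mE\exp\big(\|S\|^2/(16Nv)\big)\le\sqrt2.$$
\end{lemma}

\begin{proof}
The function $u\mapsto\cosh\sqrt u$ is convex and $|\langle x,y\rangle|\le\|x\|\|y\|$. Hence
$$\tfrac12\big(\cosh\|x+y\|+\cosh\|x-y\|\big)\le\cosh\|x\|\cosh\|y\|.$$
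Symmetrize with independent signs $\epsilon_j$, apply this inequality repeatedly, and use $k!/(2k)!\le1/(2^kk!)$. For $\lambda\in\mR$ we get
$$
\mE\cosh(\lambda\|S\|)\le\mE\cosh\Big(2\lambda\Big\|\sum_j\epsilon_j\zeta_j\Big\|\Big)\le\prod_j\mE\cosh(2\lambda\|\zeta_j\|)\le\e^{2Nv\lambda^2}.
$$
Now integrate in $\lambda$ against the centered normal law with variance $1/(8Nv)$.
\end{proof}

Let $\nu$ be a flow such that $b^\nu$ is admissible. Let $Y^1,\dots,Y^N$ be independent solutions of \eqref{LIN} with drift $b^\nu$ and initial laws $\pi_1,\dots,\pi_N$, and let $\mQ$ be their joint law. We do not require the $\pi_j$ to be equal. We require only that
\begin{equation}\label{AV}
\frac1N\sum_j\nu^j_t=\nu_t,\qquad\text{where }\nu^j_t:={\rm Law}(Y^j_t).
\end{equation}
For a path $\bx=(\bx_t)$ in $(\mR^d)^N$, put
\begin{equation}\label{DEL}
\Delta^i_t:=\big(\phi_t\circledast(\eta_{\bx_t}-\nu_t)\big)(x^i_t).
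\end{equation}
Set $v_0:=(640\kappa_0^2\kappa_1^2)^{-1}$ and consider the following condition.
\begin{enumerate}[\bf(S)]
\item There is a partition $0=t_0<\dots<t_J=T$ such that, for each of its intervals $I$, each $j\le N$, each $k\ge1$ and each continuous path $\omega$ in $\mR^d$,
$$\mE\Big(\int_I|\phi_t(\omega_t,Y^j_t)|^2\dif t\Big)^k\le k!\,v_0^k.$$
\end{enumerate}

\begin{proposition}\label{PA}
Assume {\bf(H$^\sigma$)}, {\bf(H$^F$)}, $\phi_t(x,x)=0$, \eqref{AV} and {\bf(S)}. Then \eqref{PS}, with initial law $\pi_1\otimes\dots\otimes\pi_N$, has a weak solution for which
$$\sum_i\int_0^T|b(t,X^{N,i}_t,\eta_{\bX^N_t})-b^\nu_t(X^{N,i}_t)|^2\dif t<\infty\quad\text{a.s.}$$
All such solutions have the same law $\mP^N$. With $\eps=2^{-J}$ and some $c=c(J,\kappa_0,\kappa_1)>0$,
\begin{equation}\label{REN}
\mE^\mQ\Big(\frac{\dif\mP^N}{\dif\mQ}\Big)^{1+\eps}\le2,\qquad\max_i\mE^{\mP^N}\exp\Big(cN\int_0^T|\Delta^i_t|^2\dif t\Big)\le2.
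\end{equation}
\end{proposition}

\begin{proof}
{\bf(Step 1)} Fix $i$ and an interval $I$ of the partition, and condition on $Y^i=\omega$. Consider $\zeta_j:=(\phi_t(\omega_t,Y^j_t))_{t\in I}$, $j\ne i$, as independent elements of $L^2(I;\mR^n)$. By \eqref{AV} and $\phi_t(x,x)=0$,
$$N\Delta^i=\sum_{j\ne i}(\zeta_j-\mE\zeta_j)-(\phi_\cdot\circledast\nu^i_\cdot)(\omega_\cdot).$$
By {\bf(S)} and Jensen's inequality, the last term has squared norm at most $v_0$. Lemma \ref{LH} therefore gives
\begin{equation}\label{Q1}
\mE^\mQ\exp\Big(\frac N{32v_0}\int_I|\Delta^i_t|^2\dif t\Big)\le\sqrt2\,\e^{1/16}\le2.
\end{equation}
Put $H^i_t:=\sigma(t,x^i_t)^{-1}\big(b(t,x^i_t,\eta_{\bx_t})-b^\nu_t(x^i_t)\big)$ and $A_t:=\sum_i\int_0^t|H^i_s|^2\dif s$. Then $|H^i|\le\kappa_0\kappa_1|\Delta^i|$. Averaging \eqref{Q1} over $i$ and using convexity, we get
\begin{equation}\label{Q2}
\mE^\mQ\e^{20(A_{t_k}-A_{t_{k-1}})}\le2,\qquad k=1,\dots,J.
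\end{equation}

{\bf(Step 2)} Under $\mQ$, let $D$ be the stochastic exponential of $\sum_i\int H^i\cdot\dif W^i$, where the $W^i$ are the Brownian motions driving the canonical process. Let $D^R$ be $D$ stopped when $A$ reaches $R$, and let $\mP_R:=D^R_T\mQ$. For $\eps\in(0,1]$ put
$$r_k(\eps):=\mE^\mQ(D^R_{t_k})^{1+\eps}=\mE^{\mP_R}(D^R_{t_k})^\eps\in[1,\infty).$$
We have $D^R_{t_k}/D^R_{t_{k-1}}=\e^{M+\langle M\rangle/2}$. Here $M$ is the increment of a $\mP_R$-martingale, and its bracket satisfies $\langle M\rangle\le A_{t_k}-A_{t_{k-1}}$. Since $\mE^{\mP_R}\e^{4\eps M-8\eps^2\langle M\rangle}\le1$, the Cauchy--Schwarz inequality gives
$$\mE^{\mP_R}\e^{2\eps M+\eps\langle M\rangle}\le\big(\mE^{\mP_R}\e^{10\eps\langle M\rangle}\big)^{1/2}.$$
By H\"older's inequality and \eqref{Q2},
$$
\mE^{\mP_R}\e^{10\eps\langle M\rangle}=\mE^\mQ\big[D^R_{t_k}\e^{10\eps\langle M\rangle}\big]\le r_k(\eps)^{\frac1{1+\eps}}\big(\mE^\mQ\e^{20\langle M\rangle}\big)^{\frac\eps{1+\eps}}\le2r_k(\eps).
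$$
Another application of the Cauchy--Schwarz inequality yields, for $\eps\le\frac12$,
$$r_k(\eps)\le r_{k-1}(2\eps)^{1/2}\big(2r_k(\eps)\big)^{1/4},\qquad\text{that is,}\qquad r_k(\eps)^3\le2r_{k-1}(2\eps)^2.$$
As $r_0=1$, induction gives $r_k(2^{-k})\le2$, uniformly in $R$. Hence $D$ is a martingale and $\mE^\mQ D_T^{1+\eps}\le2$ for $\eps=2^{-J}$.

{\bf(Step 3)} By Girsanov's theorem, $\mP^N:=D_T\mQ$ is the law of a weak solution with $A_T<\infty$ a.s. Conversely, take any such solution and continue it by \eqref{LIN} after $A$ reaches $R$. By Girsanov's theorem the resulting process has law $\mP_R$. So the law of the given solution agrees with $\mP^N$ on $\{A_T<R\}$ for every $R$, and uniqueness follows.

Finally, \eqref{Q1} and convexity give $\mE^\mQ\exp\big(\frac N{32v_0J}\int_0^T|\Delta^i_t|^2\dif t\big)\le2$. H\"older's inequality then gives the second bound in \eqref{REN}, with $c=\eps/(32v_0J(1+\eps))$.
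\end{proof}

\subsection{An exponential law of large numbers for integrable kernels}
We use \cite[Theorem 5]{BLM}, which states the following. Let $Z$ be a bounded function of independent variables $\xi=(\xi_j)$, and let $Z^{(j)}$ be obtained by replacing $\xi_j$ with an independent copy $\xi'_j$. If
$$V_+:=\sum_j\mE\big[((Z-Z^{(j)})^+)^2\big|\xi\big]\le c_0Z,$$
then $\log\mE\e^{\vartheta(Z-\mE Z)}\le\frac{c_0\vartheta^2}{1-c_0\vartheta}\mE Z$ for $0<\vartheta<1/c_0$. In particular,
\begin{equation}\label{BLM}
\log\mE\e^{\vartheta Z}\le2\vartheta\,\mE Z\qquad\text{for }\vartheta=1/(2c_0).
\end{equation}

\begin{lemma}\label{LS}
Let $\rho$ be a probability measure on $\mR^d$ and let $\phi:\mR^d\times\mR^d\to\mR^n$ be Borel. Suppose that
$$1+\sup_x\int\big(|\phi(x,y)|+|\phi(y,x)|\big)\rho(\dif y)\le L.$$
Put $\Delta^i(\bx):=(\phi\circledast(\eta_\bx-\rho))(x^i)$ and $e_N:=\iint\big(\frac{|\phi|^2}N\wedge|\phi|\big)\dif\rho\,\dif\rho$. Then, for every probability measure $\pi$ on $(\mR^d)^N$,
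$$
\sum_{i=1}^N\int(|\Delta^i|^2\wedge1)\dif\pi\le C(n)\Big(L^2\cH(\pi|\rho^{\otimes N})+Ne_N+\frac{L^2+\sup_x|\phi(x,x)|^2}N\Big).
$$
\end{lemma}

\begin{proof}
We repeatedly use $(a+a')^2\wedge1\le2(a^2\wedge1)+2(a'^2\wedge1)$. By splitting each component into its positive and negative parts, we may assume that $\phi$ is scalar and nonnegative.

Let $\xi_1,\dots,\xi_N$ be i.i.d.\ with law $\rho$. For $E\subset\{1,\dots,N\}$ put
$$S_E(x):=\frac1N\sum_{j\in E}\big(\phi(x,\xi_j)-(\phi\circledast\rho)(x)\big),\qquad U^i:=S_{\{1,\dots,N\}\setminus\{i\}}(\xi_i).$$
Then $|\Delta^i(\xi)-U^i|\le(L+\sup_x\phi(x,x))/N$. By \eqref{EI}, it suffices to prove that
\begin{equation}\label{EXP}
\log\mE\exp\Big(\lambda\sum_i\big((U^i)^2\wedge1\big)\Big)\le128\lambda Ne_N,\qquad\lambda:=\frac1{768L^2}.
\end{equation}

{\bf(Step 1)} For every $E$ we have $U^i=S_{E\setminus\{i\}}(\xi_i)+S_{E^c\setminus\{i\}}(\xi_i)$. Averaging over all $2^N$ subsets gives
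$$(U^i)^2\wedge1\le8\cdot2^{-N}\sum_E\one_{\{i\notin E\}}\big(S_E(\xi_i)^2\wedge1\big).$$
By Jensen's inequality, it is enough to bound $\mE\exp\big(8\lambda\sum_{i\notin E}(S_E(\xi_i)^2\wedge1)\big)$ for a fixed $E$.

Write $S:=S_E$. Let $\psi$ be the convex $C^1$ function with $\psi(r)=r^2$ for $|r|\le1$ and $\psi(r)=2|r|-1$ otherwise. Given $(\xi_j)_{j\in E}$, the summands are independent and lie in $[0,1]$. Since $\e^u\le1+2u$ on $[0,1]$ and $r^2\wedge1\le\psi(r)$,
$$
\mE\exp\Big(8\lambda\sum_{i\notin E}\big(S(\xi_i)^2\wedge1\big)\Big)\le\mE\e^{16\lambda Z},\qquad Z:=N\int\psi(S)\dif\rho\le4NL.
$$

{\bf(Step 2)} Put $f:=|\psi'(S)|=2(|S|\wedge1)$. For $j\in E$, the convexity of $\psi$ gives
$$Z-Z^{(j)}\le\int f(x)\big(\phi(x,\xi_j)+\phi(x,\xi'_j)\big)\rho(\dif x).$$
By the Cauchy--Schwarz inequality,
$$\big((Z-Z^{(j)})^+\big)^2\le2L\int f(x)^2\big(\phi(x,\xi_j)+\phi(x,\xi'_j)\big)\rho(\dif x).$$
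We have $\sum_{j\in E}\phi(x,\xi_j)\le N(|S(x)|+L)$ and $\mE\phi(x,\xi'_j)\le L$. Moreover, $f^2\le4\psi(S)$ and $f^2|S|\le4\psi(S)$. Therefore
$$V_+\le2LN\int f^2(|S|+2L)\dif\rho\le24L^2Z.$$
Now \eqref{BLM} gives $\log\mE\e^{16\lambda Z}\le32\lambda\mE Z$.

{\bf(Step 3)} Write $S=S'+S''$, corresponding to $\phi\one_{\{\phi\le N\}}$ and $\phi\one_{\{\phi>N\}}$. By convexity, $\psi(S)\le2S'^2+2|S''|$. Hence
$$
\mE\psi(S(x))\le\int\Big(\frac2N\phi^2\one_{\{\phi\le N\}}+4\phi\one_{\{\phi>N\}}\Big)(x,y)\,\rho(\dif y).
$$
So $\mE Z\le4Ne_N$, and \eqref{EXP} follows.
\end{proof}

\section{Subcritical and critical kernels: Proofs of Theorems \ref{T1} and \ref{T2}}\label{S5}

The drift error of the $i$-th particle relative to $b^\nu$ is at most $\kappa_1|\Delta^i|$. So whenever Proposition \ref{PA} applies, \eqref{REN} and \eqref{ST2} give
\begin{equation}\label{CO}
\|X^{N,i}-Y^i\|_{m,T}\le CN^{-1/2},
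\end{equation}
where $Y^i$ solves \eqref{LIN} with drift $b^\nu$, noise $W^i$ and initial value $X^{N,i}_0$.

\begin{proof}[Proof of Theorem \ref{T1}]
{\bf(Step 1)} We check {\bf(S)} for an arbitrary flow $\nu$ and arbitrary $\pi_j$. By Lemma \ref{Lq}(i), \eqref{GA} and H\"older's inequality, for $s<t$,
$$
\mE\Big[\int_s^t|\phi_r(\omega_r,Y^j_r)|^2\dif r\Big|\sF_s\Big]\lesssim\int_s^t(r-s)^{-\alpha}\ell(r)^2\dif r\lesssim(t-s)^{1-\alpha-2/q}.
$$
By \eqref{KH}, {\bf(S)} holds with $J=J(\Theta)$. Since \eqref{PS} is well posed, $\mP^N$ is the law of its strong solution.

{\bf(Step 2)} For $\bx\in(\mR^d)^N$, let $\bX^N(\bx)$ be the solution of \eqref{PS} started from $\bx$. Let $\nu^\bx$ be the marginal flow of the DDSDE with initial law $\eta_\bx$. Let $Y^i(z;\nu)$ solve \eqref{LIN} with drift $b^\nu$, noise $W^i$ and starting point $z$.

Take $\nu=\nu^\bx$ and $\pi_j=\delta_{x^j}$. Then \eqref{AV} holds, because both of its sides are the marginals of the linear equation \eqref{LIN} with initial law $\eta_\bx$. By \eqref{CO},
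\begin{equation}\label{QU}
\sup_\bx\|X^{N,i}(\bx)-Y^i(x^i;\nu^\bx)\|_{m,T}\lesssim N^{-1/2}.
\end{equation}
For any two DDSDE flows $\nu,\nu'$, Lemma \ref{LW} and \eqref{ST1} give
\begin{equation}\label{LI}
\|Y^i(z;\nu)-Y^i(z';\nu')\|_{m,T}\lesssim|z-z'|+\cW(\nu_0,\nu'_0).
\end{equation}

{\bf(Step 3)} (a) By \eqref{QU} and \eqref{LI},
$$\|X^{N,i}(\bx)-Y^i(z;\mu)\|_{m,T}\lesssim|x^i-z|+\cW(\eta_\bx,\mu_0)+N^{-1/2}.$$
The noises are independent of $\sF_0$. So we may take the $m$-th power and integrate against the law of $(\bX^N_0,X^i_0)$.

(b) Using \eqref{QU} twice and \eqref{LI} once, we get
$$\|X^{N,i}(\bx)-X^{N,i}(\by)\|_{m,T}\lesssim|x^i-y^i|+\cW(\eta_\bx,\eta_\by)+N^{-1/2}.$$
We integrate this in the same way against the law of $(\bX^N_0,\bX_0)$. It remains to compare $X^{N,i}(\bX_0)$ with $X^i$. That is \eqref{CO} with $\nu=\mu$ and $\pi_j=\mu_0$.

(c) The path laws of \eqref{PS} with initial laws $\mu^N_0$ and $\mu_0^{\otimes N}$ have the same conditional law given the starting point. Their relative entropy is therefore $\cH_N$. By \eqref{EI} and \eqref{REN}, with $\nu=\mu$ and $\pi_j=\mu_0$,
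$$cN\,\mE\int_0^T|\Delta^i_t|^2\dif t\le\cH_N+\log2.$$
Now apply \eqref{ST2} with $m=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{PA} and \eqref{CO}, with $\nu=\mu$ and $\pi_j=\mu_0$, it suffices to verify {\bf(S)}. Let $C_0,\Lambda$ be the constants of Lemma \ref{Lq}(i) for $b^\mu$. Put
$$\delta:=\frac{\Lambda v_0}{12C_0},\qquad\lambda:=\frac\Lambda{3\delta}.$$
The densities $\rho_t$ of $\mu_t$ are uniformly bounded, and hence also bounded in $L^2$.

Fix $I=[s_0,s_1]$, a path $\omega$ and $M>0$, and put $f(t,y):=V_t(\omega_t-y)\wedge M$. Let $\bar W$ be a Brownian motion with covariance $\Lambda I$ per unit time, started at time $s_0$ with law $\mu_{s_0}$. Expanding the $k$-th power as an integral over ordered times and using the Gaussian upper bound, we get
\begin{equation}\label{CMP}
\mE\Big(\int_If(t,Y^j_t)\dif t\Big)^k\le C_0^k\,\mE\Big(\int_If(t,\bar W_t)\dif t\Big)^k.
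\end{equation}

Let $w(s,x):=\mE\exp\big(\lambda\int_s^{s_1}f(t,x+\bar W_t-\bar W_s)\dif t\big)-1$. Since $f$ is bounded and integrable, the Feynman--Kac formula shows that $w$ is the finite-energy solution of
$$\partial_sw+\tfrac\Lambda2\Delta w+\lambda f(w+1)=0,\qquad w(s_1)=0.$$
Test this equation with $w$ and use \eqref{FB}, which is invariant under translations and reflection:
\begin{align*}
-\tfrac{\dif}{\dif s}\|w\|_{L^2}^2+\Lambda\|\nabla w\|_{L^2}^2&\le3\lambda\int fw^2+\lambda\int f\\
&\le\Lambda\|\nabla w\|_{L^2}^2+3\lambda c(s)\|w\|_{L^2}^2+\lambda\|V_s\|_{L^1}.
\end{align*}
Hence $\|w(s_0)\|_{L^2}^2\le\lambda\|V\|_{L^1(I\times\mR^d)}\exp(3\lambda\int_Ic)$. So, if $|I|$ is small enough, independently of $\omega$ and $M$,
$$
\mE\exp\Big(\lambda\int_If(t,\bar W_t)\dif t\Big)\le1+\|\rho_{s_0}\|_{L^2}\|w(s_0)\|_{L^2}\le2\qquad\text{and}\qquad\int_Ic\le\frac{v_0}2.
$$
The left-hand side of \eqref{CMP} is then at most $k!(2C_0/\lambda)^k=k!(v_0/2)^k$. Letting $M\to\infty$ and using Minkowski's inequality, we obtain {\bf(S)}.
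\end{proof}

\section{Supercritical kernels: Proofs of Theorems \ref{T3} and \ref{T4}}\label{S6}

In this section we assume {\bf(H$^\sigma$)}, {\bf(H$^F$)} and {\bf(H$^\mu$)}. We let $\mQ$ be the law of $N$ independent solutions of \eqref{MV}, and we define $\Delta^i$ by \eqref{DEL} with $\nu=\mu$.

\begin{lemma}\label{LB}
Let $\bX^N$ have initial law $\mu^N_0$ and solve
$$\dif X^{N,i}_t=\big(b^\mu_t(X^{N,i}_t)+\beta^i_t\big)\dif t+\sigma(t,X^{N,i}_t)\dif W^i_t,\qquad t\le T.$$
Suppose that $|\beta^i_t|\le\kappa_1(|\Delta^i_t|\wedge1)+G^i_t$, where $\sum_i\int_0^T(G^i_t)^2\dif t\le1$ a.s. Then
$$\cH({\rm Law}(\bX^N)|\mQ)+\sum_i\mE\int_0^T|\beta^i_t|^2\dif t\le C(\Theta)(1+\cH_N+N\cE_N).$$
\end{lemma}

\begin{proof}
The function $y(t):=\sum_i\mE\int_0^t|\beta^i_s|^2\dif s$ is finite. By \eqref{GE}, the entropy on $[0,t]$ is at most $\cH_N+\kappa_0^2y(t)/2$. Hence the same bound holds for $\cH({\rm Law}(\bX^N_t)|\mu_t^{\otimes N})$. Applying Lemma \ref{LS} at each time, we get
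\begin{align*}
y(t)&\le2+2\kappa_1^2\int_0^t\sum_i\mE(|\Delta^i_s|^2\wedge1)\dif s\\
&\lesssim1+N\cE_N+\int_0^tL(s)^2\big(1+\cH_N+y(s)\big)\dif s.
\end{align*}
Since $L\in L^2(0,T)$, Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The drift of the $i$-th particle is bounded by $h(t,x^i)+\kappa_1$. Strong well-posedness therefore follows from \cite[Theorem 3.7]{HRZ}, as at the beginning of \cite[Section 5]{HRZ}. By \eqref{SAT}, Lemma \ref{LB} applies with $\beta^i=B^i$ and $G^i=0$. Summing the square of \eqref{ST2} over $i$, with $m=2$, gives the estimate. If $\mu^N_0$ is symmetric, then so is the law of $\bX^N$, and $\mE\int_0^T|B^i_t|^2\dif t$ does not depend on $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We regard $\Gamma$ as a functional of the path.

{\bf(Step 1)} We show that $\mE^\mQ\Gamma_T$ is finite and tends to $0$. Fix $M>0$. Under $\mQ$, write
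$$\Delta^1_t=U'_t+U''_t-\tfrac1N(\phi_t\circledast\mu_t)(x^1_t).$$
Here $U'$ and $U''$ are the conditionally centered sums over $j\ge2$, normalized by $N$, that correspond to $\phi\one_{\{|\phi|\le M\}}$ and $\phi\one_{\{|\phi|>M\}}$. Since $(u-1)^+\le u^2$,
$$(|B^1_t|-\kappa_1)^+\le\kappa_1(|\Delta^1_t|-1)^+\le\kappa_1\big(|U'_t|^2+|U''_t|+L(t)/N\big).$$
By conditional independence, $\mE^\mQ|U'_t|^4\lesssim M^4/N^2$ and $\mE^\mQ|U''_t|^2\le\frac1N\iint|\phi_t|^2\one_{\{|\phi_t|>M\}}\dif\mu_t\dif\mu_t$. Therefore
$$
\mE^\mQ\Gamma_T\lesssim\frac{M^4+1}N+\int_0^T\!\!\iint|\phi_t|^2\one_{\{|\phi_t|>M\}}\dif\mu_t\dif\mu_t\dif t.
$$
Let $N\to\infty$ and then $M\to\infty$.

{\bf(Step 2)} To construct a stopped solution, start $N$ copies of \eqref{LIN}, with drift $b^\mu$ and independent noises, from $\bX^N_0$. Since $\cH_N<\infty$, their joint law is absolutely continuous with respect to $\mQ$. So $\Gamma$ is a.s.\ finite and continuous. Let $\tau_N:=T\wedge\inf\{t:\Gamma_t\ge1\}$. Then $\sum_i\int_0^{\tau_N}|B^i_t|^2\dif t\le2NT\kappa_1^2+2$. Girsanov's theorem adds the drifts $B^i\one_{[0,\tau_N]}$ without changing the law of the initial values.

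{\bf(Step 3)} Take any stopped solution, and continue each particle after $\tau_N$ by \eqref{LIN} with drift $b^\mu$. Lemma \ref{LB} applies with
$$\beta^i=B^i\one_{[0,\tau_N]},\qquad G^i=(|B^i|-\kappa_1)^+\one_{[0,\tau_N]}.$$
Since $N\cE_N\le\cV$, the stated estimate follows from \eqref{ST2}.

Moreover, the entropy of the continued process relative to $\mQ$ is at most a constant $C_1$ independent of $N$. On $\{\tau_N<T\}$ its path satisfies $\Gamma_T\ge1$. Apply \eqref{EI} to $f=R\one_{\{\Gamma_T\ge1\}}$:
$$R\,\mP(\tau_N<T)\le C_1+\log\big(1+\e^R\mE^\mQ\Gamma_T\big).$$
By Step 1, $\limsup_N\mP(\tau_N<T)\le C_1/R$ for every $R>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
Condition \eqref{SAT} holds, and Lemma \ref{Lex} applies with $\ell_0=2$. So the DDSDE with the given kernel has a unique solution $X^\eps$ with noise $W^1$ and initial value $X_0$, and its density is bounded uniformly in $\eps$. Thus $\kappa_2$ does not depend on $\eps$, and
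$$\cE_N\lesssim(N\eps^d)^{-1}+(N\eps^d)^{-2}\lesssim(N\eps^d)^{-1}.$$
Theorem \ref{T4} now bounds $\|X^{N,1}-X^\eps\|_{2,T}$. Under the present hypotheses, $X$ exists and is unique by \cite[Theorem 1.3]{HRZ}, and \cite[Lemma 7.1]{HRZ} states that $\mE\sup_{t\le T}|X^\eps_t-X_t|^{2\gamma}\le C\eps^{2\beta\gamma}$. Combining the two bounds gives the result.
\end{proof}

\section{Sharpness}\label{S7}

In this section $\sigma=I$, and the $X^{N,i}_0=X^i_0$ are i.i.d.\ standard Gaussian vectors.

\subsection{The rate and the exponent $2$}
Let $d\ge2$. Let $K\in L^1(\mR)$ be compactly supported and not a.e.\ zero, with $K(0)=0$. With $g_t$ now denoting the one-dimensional Gaussian density, put
$$\phi(x,y):=K(x_2-y_2),\qquad F(t,x,r):=\big(|r-K*g_{1+t}(x_2)|\wedge1\big)e_1.$$
Then $X^i=X^i_0+W^i$ solves \eqref{MV}, and the hypotheses of Theorem \ref{T4} hold. If $K$ is bounded, the hypotheses of Theorem \ref{T1} hold too.

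\begin{proposition}
In this example, $\liminf_N\sqrt N\,\mE|X^{N,1}_T-X^1_T|>0$. If $K\notin L^2$, then $\sqrt N|X^{N,1}_T-X^1_T|\to\infty$ in probability.
\end{proposition}

For instance, $K(s)=|s|^{-1/2}\one_{\{0<|s|\le1\}}$ lies in $L^p$ for all $p<2$ but not in $L^2$.

\begin{proof}
The second coordinates $\xi^j_t$ of the particles have no drift, so they are independent with law $N(0,1+t)$. Hence
$$
|X^{N,1}_T-X^1_T|=\int_0^T(|\Delta_t|\wedge1)\dif t,\qquad\Delta_t:=\frac1N\sum_{j\ge2}K(\xi^1_t-\xi^j_t)-K*g_{1+t}(\xi^1_t).
$$
Fix $t$ and condition on $\xi^1_t=x$. If $K\in L^2$, then $\sqrt N\Delta_t$ converges in law to a nondegenerate Gaussian variable, and Fatou's lemma gives the first claim.

If $K\notin L^2$, then $Z:=K(x-\xi^2_t)-K(x-\xi^3_t)$ has infinite second moment. By Fatou's lemma, $N\mE[1-\cos(uZ/\sqrt N)]\to\infty$ for $u\ne0$. Hence
$$\big|\mE\big[\e^{\mathrm iu\sqrt N\Delta_t}\big|\xi^1_t=x\big]\big|^2=\big(\mE\cos(uZ/\sqrt N)\big)^{N-1}\to0.$$
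So $\sqrt N(|\Delta_t|\wedge1)\to\infty$ in probability for each $t$. Consequently, for every $R$, the integral $\int_0^T\big(\sqrt N(|\Delta_t|\wedge1)\big)\wedge R\,\dif t$ tends to $RT$ in $L^1$. This proves both claims in this case.
\end{proof}

\subsection{The stopping time}
Let $d\ge3$ and $1<a<d/2$, and put
$$F(t,x,r):=r,\qquad\phi(x,y):=-\frac{x-y}{|x-y|^{1+a}}\one_{\{0<|x-y|\le1\}}.$$
By Lemma \ref{Lex}, the hypotheses of Theorem \ref{T3} hold for small $T$, with $b^\mu$ bounded.

\begin{proposition}
In this example, for $N\ge2$, no solution of \eqref{PS} on $[0,T]$ has $\Gamma_T<\infty$ a.s. In particular, every stopped solution has $\mP(\tau_N<T)>0$.
\end{proposition}

\begin{proof}
Suppose that such a solution exists. Its drift is a.s.\ square integrable in time, so its law is absolutely continuous with respect to that of independent Brownian motions. Hence $Z:=X^{N,1}-X^{N,2}$ never vanishes.

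Choose $r_0\le\frac12$ with $\frac4Nr_0^{1-a}\ge2d+1$. For $r<r_0$, condition on the event that $|Z_0|\le r$ and all other pairs start at distance at least $3$. This event is $\sF_0$-measurable and has positive probability. Let $\varsigma$ be the first time at which $|Z|$ reaches $r_0$ or some $|W^i|$ reaches $\frac14$.

Before $\varsigma$, only the first two particles interact. Indeed, as long as this is so, their midpoint and each other particle move by at most $\frac14$, so all other distances stay at least $2$. Up to $\varsigma$, the drift of $|Z|^2$ is therefore $2d-\frac4N|Z|^{1-a}\le-1$. Thus
$$\mE|Z_{t\wedge\varsigma}|^2+\mE(t\wedge\varsigma)\le r^2,\qquad t\le T.$$
Fix $t>0$ so small that some $|W^i|$ reaches $\frac14$ by time $t$ with probability at most $\frac14$. If $r\le r_0/2$, then $\mP(\varsigma<t)\le\frac14+r^2/r_0^2\le\frac12$. It follows that $t/2\le r^2$, which is false for small $r$.
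\end{proof}

\end{document}
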